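\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\ep{\epsilon}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\bq{\mathbf q}
\def\pt{\mathsf P}
\def\eu{\mathsf E}
\def\Tev{\mathrm{Tev}}
\def\vTev{\mathrm{vTev}}
\def\tr{\mathrm{tr}}
\def\Jac{\mathrm{Jac}}
\def\Res{\mathrm{Res}}

\begin{document}

\title{Negative Fixed-Domain Gromov-Witten Invariants\\ of Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
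\maketitle

\begin{abstract}
\noindent
Cela and Doan conjectured that the fixed-domain Gromov-Witten invariants of a Fano
manifold are positive in sufficiently large degree.
We disprove this conjecture in every genus.
On a toric K\"ahler-Einstein Fano ninefold, we exhibit an open cone of nef curve classes
in which these invariants take both signs and grow exponentially,
although holomorphic maps satisfying the constraints exist and are all regular.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Counts of holomorphic maps from a fixed marked curve were among the first
Gromov-Witten invariants to be studied.
They were computed for Grassmannians in \cite{BDW,ST} and defined for semi-positive
symplectic manifolds in~\cite{RT} as signed counts of solutions of an inhomogeneous
Cauchy-Riemann equation.
The invariants with a point constraint at each marked point are now called
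\textsf{virtual Tevelev degrees}~\cite{BP}.
The corresponding numbers of actual holomorphic maps are the
\textsf{geometric Tevelev degrees}~\cite{LP}.\\

\noindent
Lian and Pandharipande~\cite{LP} speculated that the two counts agree for every Fano
manifold once the degree is large compared to the genus.
They proved this for homogeneous spaces and for hypersurfaces of low degree;
del Pezzo surfaces are treated in~\cite{CL}.
Asymptotic enumerativity was shown to fail in~\cite{BLLRST}, where maps from reducible domains
are found to satisfy the general constraints on certain hypersurfaces and projective bundles.
Cela and Doan~\cite{CD} then showed that a virtual Tevelev degree of large degree is still
a signed count of $J$-holomorphic maps for a generic almost complex structure~$J$.
They observed that this count is positive in all known examples,
including non-enumerative ones, and proposed the following.

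\begin{cnj}[{\cite[Section~1.2]{CD}}]\label{CD_cnj}
If $X$ is a Fano manifold of dimension~$r$, its genus~$g$ degree~$A$ fixed-domain
Gromov-Witten invariants are positive whenever $\lr{c_1(X),A}$ is large in terms of $r$ and~$g$.
\end{cnj}

\noindent
Some care is needed in reading this statement.
The virtual and geometric degrees both vanish for unbalanced classes on $\P^1\!\times\!\P^1$
and for genus~0 maps of odd degree to a quadric; see~\cite{BP}.
The substance of Conjecture~\ref{CD_cnj} is thus that the invariants are not negative in
large degree, at least when holomorphic maps satisfying the constraints exist.
A negative value in small degree appears in~\cite{BP}: the genus~1 degree~2 invariant of an
intersection of three quadrics in~$\P^7$ is~$-64$.\\

\noindent
We show that even this weak form of the conjecture is false.
Our target is the ninefold
\begin{equation}\label{X_e}
X=\P\big(\cO(2,2,0,0)\oplus\cO(0,0,2,2)\big)\lra\P^2\!\times\!\P^2\!\times\!\P^2\!\times\!\P^2.
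\end{equation}
It is a toric Fano manifold with a K\"ahler-Einstein metric.
Theorem~\ref{main_thm} provides an open cone of nef curve classes, independent of the genus,
in which the geometric Tevelev degrees of large degree are positive
and the sign of the virtual ones is given by the parity of the intersection number
with a fixed divisor.
By Corollary~\ref{dim_crl}, there are counterexamples in every dimension $r\!\ge\!9$.
By Corollary~\ref{J_crl}, exponentially many of the $J$-holomorphic maps
counted in~\cite{CD} carry the negative sign.
We do not address Conjecture~\ref{CD_cnj} for manifolds of Picard rank~1.\\

\noindent
The source of the signs is the expression for the point class of~$X$ in terms of quantum
products of divisors.
It contains correction terms, two of which have negative coefficients; see Lemma~\ref{pt_lmm}.
The Tevelev degrees involve high powers of the point class,
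and we choose the cone so that one of these terms determines the sign.
Quantum corrections of this kind for another class of toric manifolds are determined in~\cite{Kr}.
Projective bundles with very negative sections are used in~\cite{BLLRST} to violate enumerativity
and in~\cite{GHIKLS} to violate Conjecture~$\cO$, a different positivity property of quantum cohomology.
The tools we apply are standard: Givental's mirror theorem~\cite{Gi},
residue formulas as in \cite{MP,ST}, and the saddle-point method for large powers as in~\cite{FS}.\\

\noindent
Section~\ref{not_sec} recalls the two counts and describes the curve classes on~$X$.
The main theorem is stated in Section~\ref{main_subs}, together with the two propositions
on which it rests.
Proposition~\ref{exist_prp}, which concerns the geometric count, is proved in
Section~\ref{exist_subs}.
We deduce the theorem in Section~\ref{pf_subs} with the help of the estimate of
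Section~\ref{saddle_subs}.
Proposition~\ref{formula_prp}, an exact formula for the virtual count,
is established in Section~\ref{QH_sec}.

\section{Terminology and notation}
\label{not_sec}

\noindent
All varieties are complex, and cohomology is taken with rational coefficients.
We write $[m]\Phi$ for the coefficient of a monomial~$m$ in a Laurent series~$\Phi$.

\subsection{Virtual and geometric counts}

\noindent
Let $Y$ be a Fano manifold of dimension~$r$, $g\!\in\!\Z^{\ge0}$, and $A\!\in\!H_2(Y;\Z)$.
We call $(g,A)$ \textsf{admissible} if
\begin{equation}\label{adm_e}
\lr{c_1(Y),A}=r(n+g-1)
\end{equation}
for some $n\!\in\!\Z^{\ge0}$ with $2g\!+\!n\!\ge\!3$.
The virtual dimension of the domain of the morphism
$$\tau\!:\overline\cM_{g,n}(Y,A)\lra\overline\cM_{g,n}\times Y^n$$
then equals the dimension of its target.
The virtual Tevelev degree $\vTev^Y_{g,A}$ is the degree of~$\tau$ with respect to the virtual class.
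If $n\!\ge\!g\!+\!1$, a general fiber of~$\tau$ contains finitely many maps from smooth domains
and $\tau$ is \'etale at each of them; see \cite[Proposition~14]{LP}.
Their number is the geometric Tevelev degree $\Tev^Y_{g,A}$.\\

\noindent
Let $\star$ be the small quantum product and $\pt$ the point class of~$Y$.
The \textsf{quantum Euler class}~$\eu$ of~\cite{Ab} is the image under~$\star$ of the class
of the diagonal in $Y\!\times\!Y$.
We denote by $\tr$ the extension of $\int_Y$ to $QH^*(Y)$ which is linear over the Novikov variables.
By \cite[Theorem~1.3]{BP},
\begin{equation}\label{BP_e}
\vTev^Y_{g,A}=[q^A]\,\tr\big(\pt^{\star n}\star\eu^{\star g}\big).
\end{equation}

\subsection{The target and its curve classes}
\label{X_subs}

\noindent
From now on, $X$ is the manifold~\eqref{X_e}.
Its fan lies in a lattice $\Lambda$ of rank~9 and has 14 rays.
Their generators $v_E$, $v_F$, and $v_{i,j}$, with $i\!=\!1,\ldots,4$ and $j\!=\!0,1,2$,
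generate~$\Lambda$ subject to the relations
\begin{equation}\label{fan_e}
v_E+v_F=0,\qquad
v_{i,0}+v_{i,1}+v_{i,2}=\begin{cases}2v_E,&\hbox{if}~i\!=\!1,2;\\ 2v_F,&\hbox{if}~i\!=\!3,4.\end{cases}
\end{equation}
A set of rays spans a cone if and only if it contains neither $\{v_E,v_F\}$ nor a triple
$\{v_{i,0},v_{i,1},v_{i,2}\}$.\\

\noindent
The divisors of the rays $v_{i,j}$ represent the pullback~$h_i$ of the hyperplane class
of the $i$-th factor~$\P^2$.
The divisors $E$ and~$F$ of $v_E$ and~$v_F$ are disjoint sections of~\eqref{X_e}.
Let
$$\ell\equiv E+2h_1+2h_2=F+2h_3+2h_4.$$
The classes $\ell,h_1,\ldots,h_4$ form a basis for $H^2(X;\Z)$ and generate the nef cone.
Furthermore,
$$h_i^3=0,\qquad EF=0,\qquad \pt=\ell h_1^2h_2^2h_3^2h_4^2,\qquad
c_1(X)=2\ell+h_1+h_2+h_3+h_4.$$
In particular, $X$ is Fano. Its Euler characteristic is~162.
The fan is preserved by the permutations of each triple and by the involution
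\begin{equation}\label{swap_e}
(v_E,v_{1,j},v_{2,j})\longleftrightarrow(v_F,v_{3,j},v_{4,j}).
\end{equation}
These symmetries have no common nonzero fixed vector.
By the main theorem of~\cite{BS}, $X$ therefore admits a K\"ahler-Einstein metric.\\

\noindent
For $A\!\in\!H_2(X;\R)$ and $i\!=\!1,\ldots,4$, define
\begin{gather*}
d_0=\lr{\ell,A},\qquad d_i=\lr{h_i,A},\qquad N=\tfrac19\lr{c_1(X),A},\qquad u_i=3d_i-2N,\\
e=\lr{E,A}=d_0-2d_1-2d_2,\qquad f=\lr{F,A}=d_0-2d_3-2d_4.
\end{gather*}
An integral class is effective if and only if $d_0,\ldots,d_4\!\ge\!0$.
The condition~\eqref{adm_e} reads $n\!=\!N\!+\!1\!-\!g$.
The above numbers satisfy
\begin{equation}\label{u_e}
u_1+u_2+u_3+u_4+e+f=N,\qquad 2(u_3+u_4-u_1-u_2)=3(e-f).
\end{equation}
Thus, $N,e,f,u_1,u_4$ are linear coordinates on $H_2(X;\R)$.
For $\ep\!\in\!(0,10^{-3}]$, let
$$\cC_\ep=\big\{A\!\in\!H_2(X;\R)\!:~\ep N<e,f,u_4<2\ep N,~~9\ep N<u_1<10\ep N\big\}.$$
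This is a nonempty open cone. By~\eqref{u_e},
\begin{equation}\label{u23_e}
\big|u_2-N/2\big|,\,\big|u_3-N/2\big|<14\ep N\qquad\forall~A\!\in\!\cC_\ep.
\end{equation}
Every toric divisor is positive on~$\cC_\ep$, and so $\cC_\ep$ lies in the interior of the nef cone of curves.

\section{Counts in a cone of degrees}

\noindent
We now compare the two counts for the classes in~$\cC_\ep$.
The geometric one is shown to be nonzero by constructing a single regular map.
The virtual one is a coefficient of an explicit rational function, whose sign we determine asymptotically.

\subsection{Main statement}
\label{main_subs}

\begin{thm}\label{main_thm}
There exists $\ep\!\in\!(0,10^{-3}]$ with the following property.
For every $g\!\in\!\Z^{\ge0}$, there exists $N_g\!\in\!\Z^+$ such that
$$\Tev^X_{g,A}\ge1\qquad\hbox{and}\qquad (-1)^{\lr{F,A}}\,\vTev^X_{g,A}\ge(3/2)^N$$
for all $A\!\in\!\cC_\ep\!\cap\!H_2(X;\Z)$ for which $N\!=\!\frac19\lr{c_1(X),A}$ is an integer
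and $N\!\ge\!N_g$.
\end{thm}

\begin{crl}\label{dim_crl}
For every $r\!\ge\!9$, there exists a toric K\"ahler-Einstein Fano manifold~$Y$ of dimension~$r$
with the following property.
For every $g\!\in\!\Z^{\ge0}$, there are admissible pairs $(g,A')$ with $\lr{c_1(Y),A'}$
arbitrarily large and
$$\vTev^Y_{g,A'}<0<\Tev^Y_{g,A'}\,.$$
In particular, Conjecture~\ref{CD_cnj} is false in every genus.
\end{crl}

\begin{proof}
Let $k\!=\!r\!-\!9$ and $Y\!=\!X\!\times\!\P^k$.
The class $A_1$ with $(d_0,\ldots,d_4)\!=\!(1,9k\!+\!7,0,0,0)$ has $N\!=\!k\!+\!1$ and $f\!=\!1$.
Choose an integral class $A_2\!\in\!\cC_\ep$ with $N\!\in\!\Z$.
For all large $m\!\in\!\Z^+$, the class $A\!=\!A_1\!+\!2m(k\!+\!1)A_2$ lies in~$\cC_\ep$,
has $f$ odd, and has $N$ divisible by~$k\!+\!1$.
For $k\!=\!0$, the claim now follows from Theorem~\ref{main_thm}.
For $k\!>\!0$, let $A'$ be the class which projects to~$A$ and has degree $kN/(k\!+\!1)$ on~$\P^k$.
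Both Tevelev degrees of~$\P^k$ equal $(k\!+\!1)^g$ in large degree \cite[Theorem~10]{LP}.
The geometric degrees are multiplicative by definition and the virtual ones by \cite[Section~2.2]{BP}.
\end{proof}

\noindent
By \cite[Section~1.2]{CD}, the following holds for a Fano manifold~$Y$ of dimension at least~3
with a K\"ahler form $\omega$ proportional to~$c_1(Y)$, once $\lr{c_1(Y),A}$ is large in terms of the dimension and~$g$.
For a generic $\omega$-compatible~$J$, a generic marked curve, and generic point constraints,
$\vTev^Y_{g,A}$ is the signed count of the simple degree~$A$ $J$-holomorphic maps satisfying the constraints.
Theorem~\ref{main_thm} thus has the next consequence.

\begin{crl}\label{J_crl}
If $A$ is as in Theorem~\ref{main_thm}, $\lr{F,A}$ is odd, and $N$ is sufficiently large,
then at least $(3/2)^N$ of these $J$-holomorphic maps to~$X$ are counted with the negative sign.
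\end{crl}

\noindent
We deduce Theorem~\ref{main_thm} from the two propositions below.
Define Laurent polynomials in four variables $x,y,s,t$ by
\begin{equation}\label{p_e}
a=\frac{x(1\!-\!x\!-\!s)}{2s^2},\qquad b=\frac{y(1\!-\!y\!-\!t)}{2t^2},\qquad
p=1-at-bs+ab(s\!+\!t).
\end{equation}

\begin{prp}\label{formula_prp}
Suppose $(g,A)$ is admissible, $u_1,u_4,e,f\!\ge\!0$, and
$\min(u_2,u_3)\!\ge\!\max(u_1,u_4)\!+\!g$. Then
\begin{equation}\label{formula_e}
\vTev^X_{g,A}=2^{N-e-f}\,27^g\,\big[x^{u_1}y^{u_4}s^et^f\big]\,
\frac{p^n\,(4+s+t)^g}{(1\!-\!x\!-\!s)^{u_2+1}(1\!-\!y\!-\!t)^{u_3+1}}\,,
\end{equation}
where the inverse of the denominator is expanded as a power series at the origin.
\end{prp}

\begin{prp}\label{exist_prp}
Suppose $(g,A)$ is admissible and $n\!\ge\!g\!+\!1$.
If $e$, $f$, $u_i$, and $N\!-\!d_i$ are at least~$2g$ for all $i\!=\!1,\ldots,4$, then $\Tev^X_{g,A}\!\ge\!1$.
\end{prp}

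\begin{eg}
A negative value can be read off from~\eqref{formula_e} without any asymptotic analysis.
Let $g\!=\!0$ and $(d_0,\ldots,d_4)\!=\!(127,30,31,35,28)$. Then
$$N=42,\qquad n=43,\qquad (u_1,u_2,u_3,u_4)=(6,9,21,0),\qquad (e,f)=(5,1).$$
Since $u_4\!=\!0$, we may set $y\!=\!0$ and so $p\!=\!1\!-\!at$. Thus,
$$\vTev^X_{0,A}=2^{36}\bigg(22\cdot\frac{20!}{6!\,9!\,5!}-\frac{43}{2}\cdot\frac{20!}{5!\,8!\,7!}\bigg)
=-2^{36}\cdot437871720.$$
On the other hand, $\Tev^X_{0,A}\!\ge\!1$ by Proposition~\ref{exist_prp}.
\end{eg}

\subsection{Existence of regular maps}
\label{exist_subs}

\begin{proof}[{\bf Proof of Proposition~\ref{exist_prp}}]
Fix a smooth genus~$g$ curve~$C$ and a point $o\!\in\!C$.
Since $n\!\ge\!g$, the line bundle $K_C(z_1\!+\!\ldots\!+\!z_n\!-\!No)$ is a general line bundle
of degree $g\!-\!1$ for general distinct points $z_1,\ldots,z_n\!\in\!C$.
It thus has no sections. We fix such points and let
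$$V=H^0\big(C;K_C(z_1\!+\!\ldots\!+\!z_n)\big).$$
A nonzero element of~$V$ then cannot vanish on a divisor in~$|No|$.\\

\noindent
For a ray~$\rho$ of the fan, denote by $v_\rho$ its generator and by $d_\rho$
the degree of its divisor on~$A$.
For a tuple $W\!=\!(W_\rho)_\rho$ of divisors $W_\rho\!\in\!|d_\rho o|$, define
$$\cK(W)=\big\{\sigma\!\in\!\mathrm{Hom}(\Lambda,V)\!:\,
\sigma(v_\rho)~\hbox{vanishes on}~W_\rho~\hbox{for every}~\rho\big\}.$$
We first find a tuple with $\cK(W)\!=\!0$.
The linear system $|mo|$ is base point free if $m\!\ge\!2g$.
We can therefore choose pairwise disjoint reduced divisors
$$W_E\in|eo|,\qquad W_F\in|fo|,\qquad U_i\in|u_io|,\qquad Z_{i,j}\in|(N\!-\!d_i)o|.$$
Let $W_{i,j}=U_i+\sum_{j'\neq j}Z_{i,j'}$. This divisor lies in~$|d_io|$.\\

\noindent
Suppose $\sigma\!\in\!\cK(W)$.
By~\eqref{fan_e}, $\sigma(v_E)$ vanishes on $W_E$, $W_F$, and every~$U_i$.
By~\eqref{u_e}, the sum of these divisors lies in~$|No|$.
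Thus, $\sigma(v_E)\!=\!0$ and $\sum_j\sigma(v_{i,j})\!=\!0$ for each~$i$.
Two of the three sections $\sigma(v_{i,j})$ vanish on any given~$Z_{i,j'}$, and so does the third.
Each of them therefore vanishes on
$$U_i+Z_{i,0}+Z_{i,1}+Z_{i,2}\in|No|.$$
It follows that $\sigma\!=\!0$.\\

\noindent
By semicontinuity, $\cK(W)\!=\!0$ for a general $W$ in $\prod_\rho|d_\rho o|$.
The divisors of such a tuple are pairwise disjoint.
Since $\sum_\rho d_\rho v_\rho\!=\!0$, sections of $\cO_C(d_\rho o)$ cutting them out
are the homogeneous coordinates of a degree~$A$ map $\varphi\!:C\!\lra\!X$; see~\cite{Cox}.
The image of~$\varphi$ is not contained in any toric divisor.
The residue sequence of~$X$ \cite[Theorem~8.1.4]{CLS} thus pulls back to an exact sequence
$$0\lra\varphi^*\Omega_X\lra\mathrm{Hom}(\Lambda,\cO_C)\lra\bigoplus_\rho\cO_{W_\rho},$$
in which the last map is given by evaluation at the vectors~$v_\rho$.
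By Serre duality,
$$H^1\big(C;\varphi^*TX(-z_1\!-\!\ldots\!-\!z_n)\big)^*=\cK(W)=0.$$
The Euler characteristic of this bundle vanishes by~\eqref{adm_e}.
The morphism~$\tau$ is therefore \'etale at~$\varphi$,
and its general fiber contains a map from a smooth domain.
\end{proof}

\subsection{A saddle-point estimate}
\label{saddle_subs}

\noindent
Let
$$\cW=\big\{w\!\in\!\C^4\!:\,1/2<|w_j|<32~~\forall\,j\big\},\qquad \cW^+=\cW\cap(\R^+)^4.$$

\begin{lmm}\label{saddle_lmm}
There exists $\delta\!>\!0$ with the following property.
For every holomorphic function~$G$ on~$\cW$ which is positive on~$\cW^+$,
there exists $M_G\!\in\!\R^+$ such that
$$[w^k]\,G\exp\big(M(w_1\!+\!w_2\!+\!w_3\!+\!w_4\!+\!\psi)\big)\ge\exp(-120M)$$
for all $M\!\ge\!M_G$, all $k\!\in\!\Z^4\!\cap\![M,16M]^4$,
and all holomorphic functions~$\psi$ on~$\cW$ which are real on~$\cW^+$ and satisfy $|\psi|\!\le\!\delta$.
\end{lmm}

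\begin{proof}
Let $\kappa\!=\!k/M$. In the coordinates $w_j\!=\!\exp(\zeta_j)$, define
$$\Theta=\sum_{j=1}^4\big(w_j-\kappa_j\zeta_j\big)+\psi.$$
By the Cauchy estimates, the derivatives of~$\psi$ of order at most~3 are $O(\delta)$
on the region $|\mathrm{Re}\,\zeta_j\!-\!\log\kappa_j|\!\le\!1/10$.
The implied constants here and below are absolute.
On the real box $|\zeta_j\!-\!\log\kappa_j|\!\le\!1/10$,
the function $\Theta\!-\!\psi$ has its minimum at the center
and exceeds this minimum on the boundary by a positive absolute constant.
If $\delta$ is small, the minimum of~$\Theta$ on the box is thus attained at an interior point~$\zeta^*$,
and the eigenvalues of the Hessian~$H$ of~$\Theta$ at~$\zeta^*$ lie in $[1/2,20]$.
Since $\kappa_j\!-\!\kappa_j\log\kappa_j\!\ge\!-29$, we can also assume that $\Theta(\zeta^*)\!\ge\!-117$.\\

\noindent
The gradient of~$\psi$ at~$\zeta^*$ is real.
For small~$\delta$ and all $\theta\!\in\![-\pi,\pi]^4$, it follows that
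\begin{equation}\label{decay_e}
\mathrm{Re}\,\Theta(\zeta^*\!+\!\mathrm i\theta)-\Theta(\zeta^*)
=-\sum_{j=1}^4\exp(\zeta_j^*)(1\!-\!\cos\theta_j)+O\big(\delta|\theta|^2\big)
\le-\frac{|\theta|^2}{10}\,.
\end{equation}
The coefficient in question is the average of $G\exp(M\Theta)$ over the points
$\zeta^*\!+\!\mathrm i\theta$ with $\theta\!\in\![-\pi,\pi]^4$.
We substitute $\theta\!=\!\vartheta/\sqrt M$.
Since $\zeta^*$ is a critical point,
$$M\big(\Theta(\zeta^*\!+\!\mathrm i\theta)-\Theta(\zeta^*)\big)
=-\tfrac12H(\vartheta,\vartheta)+O\big(|\vartheta|^3/\sqrt M\big).$$
Along with~\eqref{decay_e}, this implies that the coefficient equals
$$\frac{\exp(M\Theta(\zeta^*))}{(2\pi M)^2}\bigg(\frac{G|_{\zeta=\zeta^*}}{\sqrt{\det H}}+o(1)\bigg)
\qquad\hbox{as}~M\lra\infty,$$
uniformly in $k$ and~$\psi$.
The points $\zeta^*$ range over a compact subset of~$\cW^+$,
on which $G$ has a positive lower bound. This yields the claim.
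\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{pf_subs}

\noindent
By the definition of~$\cC_\ep$, \eqref{u23_e}, and the identity $3(N\!-\!d_i)\!=\!N\!-\!u_i$,
the assumptions of Propositions~\ref{formula_prp} and~\ref{exist_prp} hold
once $N$ is large in terms of $\ep$ and~$g$.
The second proposition gives the first inequality of the theorem.\\

\noindent
Denote the fraction in~\eqref{formula_e} by~$\Phi$. We make the substitution
$$s=2\ep w_1,\qquad x=2\ep w_2,\qquad t=-4\ep^2\,\frac{w_1^2w_3}{w_2},\qquad
y=64\ep^5\,\frac{w_1^5w_3^2w_4}{w_2^3}\,.$$
It takes distinct Laurent monomials to multiples of distinct Laurent monomials. In particular,
\begin{gather*}
x^{u_1}y^{u_4}s^et^f=(-1)^fc\,w^k,\qquad\hbox{where}\quad
c=(2\ep)^{u_1+e+2f}(64\ep^5)^{u_4}\in(0,1],\\
k=\big(e\!+\!2f\!+\!5u_4,~u_1\!-\!f\!-\!3u_4,~f\!+\!2u_4,~u_4\big).
\end{gather*}
Let $M\!=\!\ep N$. Since $A\!\in\!\cC_\ep$, all components of~$k$ lie in $[M,16M]$.
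If $\ep$ is small, $|x|\!+\!|s|$ and $|y|\!+\!|t|$ are less than~$1/2$ on~$\cW$.
The series for~$\Phi$ then converges absolutely on~$\cW$, and
\begin{equation}\label{subst_e}
(-1)^f\,\vTev^X_{g,A}=2^{N-e-f}\,27^g\,c^{-1}\,[w^k]\Phi.
\end{equation}

\noindent
The substitution is chosen so that
$$-\frac{xt}{2s^2}=\ep w_3\qquad\hbox{and}\qquad\frac{xy}{4st^2}=\ep w_4.$$
By~\eqref{p_e}, the estimates
$$-at=\ep w_3+O(\ep^2),\qquad abs=\ep w_4+O(\ep^2),\qquad bs,\,abt=O(\ep^2)$$
thus hold on~$\cW$ with absolute implied constants. Along with~\eqref{u23_e}, they give
$$\frac1\ep\Big(\log p-\frac{u_2}{N}\log(1\!-\!x\!-\!s)-\frac{u_3}{N}\log(1\!-\!y\!-\!t)\Big)
=w_1+w_2+w_3+w_4+\psi$$
for a holomorphic function~$\psi$ which is real on~$\cW^+$ and is $O(\ep)$, uniformly in $A\!\in\!\cC_\ep$.
We fix $\ep$ so small that $|p\!-\!1|\!<\!1/2$ and $|\psi|\!\le\!\delta$ on~$\cW$,
with $\delta$ as in Lemma~\ref{saddle_lmm}.
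This choice does not involve~$g$.
Since $n\!=\!N\!+\!1\!-\!g$,
$$\Phi=G\exp\big(M(w_1\!+\!w_2\!+\!w_3\!+\!w_4\!+\!\psi)\big),\qquad\hbox{where}\quad
G=\frac{p^{1-g}(4+s+t)^g}{(1\!-\!x\!-\!s)(1\!-\!y\!-\!t)}\,.$$
The function~$G$ is holomorphic on~$\cW$, positive on~$\cW^+$, and independent of~$A$.
By~\eqref{subst_e} and Lemma~\ref{saddle_lmm},
$$(-1)^f\,\vTev^X_{g,A}\ge\big(2^{1-4\ep}\exp(-120\ep)\big)^N\ge(3/2)^N$$
whenever $N$ is sufficiently large; the last inequality holds because $\ep\!\le\!10^{-3}$.
This establishes the theorem.

\section{Quantum cohomology}
\label{QH_sec}

\noindent
It remains to prove Proposition~\ref{formula_prp}.
By~\eqref{BP_e}, this requires formulas for $\pt$, $\tr$, and~$\eu$.
They are provided by Lemmas~\ref{pt_lmm}, \ref{tr_lmm}, and~\ref{eu_lmm}, respectively.\\

\noindent
We write $q^A\!=\!q_0^{d_0}\cdots q_4^{d_4}$ and use complex degrees,
so that $\deg q_0\!=\!2$ and $\deg q_i\!=\!1$ for $i\!\ge\!1$.
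Let $R$ be the polynomial ring $\Q[\ell,h_1,\ldots,h_4]$; we view $E$ and~$F$ as linear forms in~$R$.
For $\phi\!\in\!R[q]$, denote by $\phi^{\cup}$ and $\phi^{\star}$ the elements of
$QH^*(X)\!=\!H^*(X)[q]$ obtained by evaluating~$\phi$ with the cup product and the quantum product.
By \cite{Ba,Gi}, the homomorphism $\phi\!\mapsto\!\phi^\star$ is surjective and its kernel is generated by
\begin{equation}\label{rel_e}
\cR_0=EF-q_0,\qquad
\cR_i=\begin{cases}h_i^3-q_iE^2,&\hbox{if}~i\!=\!1,2;\\ h_i^3-q_iF^2,&\hbox{if}~i\!=\!3,4.\end{cases}
\end{equation}

\subsection{The point class}

\noindent
For an effective class~$A$, define
$$I_A=\frac{\prod_{m\le0}(E\!+\!mz)}{\prod_{m\le e}(E\!+\!mz)}\cdot
\frac{\prod_{m\le0}(F\!+\!mz)}{\prod_{m\le f}(F\!+\!mz)}\cdot
\prod_{i=1}^4\prod_{m=1}^{d_i}\frac{1}{(h_i\!+\!mz)^3}\in H^*(X)[z,z^{-1}].$$
This class is divisible by~$E$ if $e\!<\!0$ and by~$F$ if $f\!<\!0$.
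If $\nu$ of the two numbers $e,f$ are negative,
\begin{equation}\label{zdeg_e}
\deg_zI_A\le-2d_0-d_1-d_2-d_3-d_4-\nu.
\end{equation}
In particular, $I\!\equiv\!\sum_Aq^AI_A$ equals $1\!+\!O(z^{-2})$ and the mirror map is trivial.\\

\noindent
For $D\!\in\!H^2(X)$, let $\partial_D$ be the derivation given by $\partial_Dq^A\!=\!\lr{D,A}q^A$.
The quantum differential equation has a fundamental solution $S\!=\!\mathrm{id}\!+\!O(z^{-1})$,
linear over the variables $q$ and~$z$, such that
$$(D\!\cup{}+z\partial_D)\circ S=S\circ(D\!\star{}+z\partial_D)\qquad\forall~D\!\in\!H^2(X);$$
see \cite[Chapter~10]{CK}.
Givental's mirror theorem \cite[Theorem~0.1]{Gi} states in our case that $S(1)\!=\!I$.\\

\noindent
For $\phi\!\in\!R$, let $T_A(\phi)$ be the product of~$I_A$ with the class obtained from~$\phi$
by replacing each generator~$D$ by $D\!+\!\lr{D,A}z$.
We use the following standard consequence of the mirror theorem:
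\begin{equation}\label{Giv_e}
\sum_Aq^AT_A(\phi)=\gamma+O(z^{-1})~~\hbox{with}~\gamma\!\in\!H^*(X)[q]
\qquad\Longrightarrow\qquad\phi^\star=\gamma.
\end{equation}
Indeed, the sum above equals $S(\gamma')$, where $\gamma'$ is obtained by evaluating~$\phi$ on
the operators $D\!\star{}+z\partial_D$ and applying the result to~1.
Thus, $\gamma'\!=\!\gamma\!+\!O(z^{-1})$.
Since $\gamma'$ is a polynomial in~$z$ with constant term~$\phi^\star$, this gives~\eqref{Giv_e}.

\begin{lmm}\label{pt_lmm}
Let $Q\!=\!q_0q_1q_2$ and $Q'\!=\!q_0q_3q_4$. Then
$$\pt=\Big(\ell h_1^2h_2^2h_3^2h_4^2-2Q\,Eh_3^2h_4^2-2Q'Fh_1^2h_2^2+4QQ'(E\!+\!F)\Big)^{\!\star}.$$
\end{lmm}

\begin{proof}
Let $\phi_0\!=\!\ell h_1^2h_2^2h_3^2h_4^2$, $\phi_1\!=\!Eh_3^2h_4^2$, and $\phi_2\!=\!Fh_1^2h_2^2$.
It is sufficient to show that
\begin{equation}\label{pt_e}
\phi_0^\star=\pt+2Q\phi_1^\cup+2Q'\phi_2^\cup,\qquad
\phi_1^\star=\phi_1^\cup+2Q'F,\qquad \phi_2^\star=\phi_2^\cup+2QE.
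\end{equation}
By~\eqref{Giv_e}, we need to find the terms $T_A(\phi_m)$ with $A\!\neq\!0$ which are not $O(z^{-1})$.
A factor $D\!+\!\lr{D,A}z$ raises the $z$-degree by at most~1, and does not raise it if $\lr{D,A}\!=\!0$.
Let $\mu$ be the number of nonzero entries in $(d_1,d_2)$ and $\mu'$ the number in $(d_3,d_4)$.\\

\noindent
We begin with~$\phi_0$.
Since $I_A\!=\!0$ if both $e$ and~$f$ are negative, we can assume by the symmetry~\eqref{swap_e}
that $f\!\ge\!0$. Thus, $2\mu'\!\le\!2(d_3\!+\!d_4)\!\le\!d_0$.
If $d_0\!=\!0$, then $d_3\!=\!d_4\!=\!0$ and $e\!<\!0$.
In this case, $T_A(\phi_0)$ is divisible by the class
$$\ell Eh_3^2h_4^2=(F\!+\!2h_3\!+\!2h_4)Eh_3^2h_4^2=0.$$
If $d_0\!\ge\!2$, \eqref{zdeg_e} gives
$$\deg_zT_A(\phi_0)\le1+\mu+\mu'-2d_0-\nu.$$
Either $\nu\!=\!1$, or $e\!\ge\!0$ and so $2\mu\!\le\!d_0$.
In both cases, $\mu\!-\!\nu\!\le\!d_0/2$ and the bound is at most $1\!-\!d_0\!<\!0$.
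If $d_0\!=\!1$, then $d_3\!=\!d_4\!=\!0$ and
$$\deg_zT_A(\phi_0)\le2\mu-d_1-d_2-1-\nu,$$
with $\nu\!=\!1$ unless $d_1\!=\!d_2\!=\!0$.
This is negative unless $d_1\!=\!d_2\!=\!1$, i.e.~$q^A\!=\!Q$. For this class,
$$T_A(\phi_0)=h_3^2h_4^2\,\frac{(\ell\!+\!z)E(E\!-\!z)(E\!-\!2z)}{(h_1\!+\!z)(h_2\!+\!z)(F\!+\!z)}
=2\phi_1^\cup+O(z^{-1}).$$
This proves the first identity in~\eqref{pt_e}.\\

\noindent
We turn to~$\phi_1$. By~\eqref{zdeg_e},
\begin{equation}\label{phi1_e}
\deg_zT_A(\phi_1)\le1+2\mu'-2d_0-d_1-d_2-d_3-d_4-\nu.
\end{equation}
Suppose $f\!\ge\!0$.
If $d_0\!=\!0$, then $\mu'\!=\!0$, $\nu\!=\!1$, and this bound is negative.
If $d_0\!\ge\!1$, it is at most $1\!+\!d_0/2\!-\!2d_0\!<\!0$.
Suppose instead that $f\!<\!0$.
If $e\!\le\!0$, then $T_A(\phi_1)$ is divisible by $EF\!=\!0$.
If $e\!>\!0$, then $d_0\!\ge\!1$ and $\nu\!=\!1$.
The bound~\eqref{phi1_e} is then negative unless $q^A\!=\!Q'$. For this class,
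$$T_A(\phi_1)=\frac{F(F\!-\!z)(F\!-\!2z)}{(h_3\!+\!z)(h_4\!+\!z)}=2F+O(z^{-1}).$$
This proves the second identity in~\eqref{pt_e}. The third follows by symmetry.
\end{proof}

\subsection{The trace and the Euler class}

\noindent
Solving the relations~\eqref{rel_e} for~$q$, we obtain the rational functions
$$\bq_0=EF,\qquad\bq_i=h_i^3/E^2~~\hbox{for}~i\!=\!1,2,\qquad\bq_i=h_i^3/F^2~~\hbox{for}~i\!=\!3,4.$$
Thus, $\bq^A\!=\!E^eF^f\prod_ih_i^{3d_i}$.
We expand negative powers of $E$ and~$F$ as power series in $h_1,\ldots,h_4$
with coefficients in~$\Q[\ell,\ell^{-1}]$.
For $A\!\in\!H_2(X;\Z)$ and $\phi\!\in\!R[q]$, define
$$\Res_A(\phi)=\big[(\ell h_1h_2h_3h_4)^{-1}\big]\,
\frac{\phi|_{q=\bq}}{\bq^A\,EF\,h_1^3h_2^3h_3^3h_4^3}\,.$$

\begin{lmm}\label{tr_lmm}
For every $\phi\!\in\!R[q]$, $[q^A]\,\tr(\phi^\star)=\Res_A(\phi)$.
\end{lmm}

\begin{proof}
Let $\phi\!\in\!R$ be homogeneous.
If $d_i\!<\!0$ for some $i\!\ge\!1$, the above fraction contains no negative powers of~$h_i$.
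If $d_1,\ldots,d_4\!\ge\!0$ and $d_0\!<\!0$, then $e,f\!<\!0$ and it contains no negative powers of~$\ell$.
Thus, $\Res_A(\phi)\!=\!0$ unless $A$ is effective.
By homogeneity, it also vanishes unless $\deg\phi\!=\!9\!+\!\lr{c_1(X),A}$.
Since $\Res_A(q^B\phi)\!=\!\Res_{A-B}(\phi)$, the sum $\sum_Aq^A\Res_A$ is therefore
a $\Q[q]$-linear map $R[q]\!\lra\!\Q[q]$ of degree~$-9$.
It vanishes on the ideal generated by~\eqref{rel_e} and so descends to~$QH^*(X)$.
A $\Q[q]$-linear functional of degree~$-9$ on~$QH^*(X)$ kills all classes of degree less than~9
and is thus a constant multiple of~$\tr$.
Both functionals equal~1 on $(\ell h_1^2h_2^2h_3^2h_4^2)^\star$.
\end{proof}

\noindent
Let $\Jac\!\in\!R[q]$ be the Jacobian determinant of $(\cR_0,\ldots,\cR_4)$
with respect to $(\ell,h_1,\ldots,h_4)$.
The first statement below is well known; see \cite{SS,Ab}.
We recall its short proof in order to fix the normalization.

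\begin{lmm}\label{eu_lmm}
The quantum Euler class of~$X$ is $\eu\!=\!\Jac^\star$. Furthermore,
$$\Jac|_{q=\bq}=27\,(4\ell+E+F)\,h_1^2h_2^2h_3^2h_4^2\,.$$
\end{lmm}

\begin{proof}
Let $\xi\!=\!(\ell,h_1,\ldots,h_4)$ and let $\xi'$ be a second copy of these variables. Write
$$\cR_j(\xi)-\cR_j(\xi')=\sum_mB_{jm}\,(\xi_m-\xi_m')$$
with homogeneous polynomials~$B_{jm}$.
By Cramer's rule, the degree~9 element $\det B$ of $QH^*(X)\!\otimes_{\Q[q]}\!QH^*(X)$
is annihilated by every $\xi_m\!-\!\xi_m'$.
Under Poincar\'e duality, it corresponds to a $QH^*(X)$-linear endomorphism of~$QH^*(X)$ of degree~0.
It is thus a constant multiple of the diagonal class, and $\Jac^\star$ is the same multiple of~$\eu$.
At $q\!=\!0$, $\Jac^\star$ reduces to $81(E\!+\!F)h_1^2h_2^2h_3^2h_4^2\!=\!162\pt$
and $\eu$ reduces to $\chi(X)\pt\!=\!162\pt$. The constant is therefore~1.\\

\noindent
At $q\!=\!\bq$, the differentials of $\cR_0$ and $\cR_i$ with respect to~$\xi$ are
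$EF\,d\log\bq_0$ and $h_i^3\,d\log\bq_i$.
We split $d\log\bq_0$ as $dE/E\!+\!dF/F$. Since $dF\!=\!d\ell\!-\!2dh_3\!-\!2dh_4$,
$$\frac{dE}{E}\wedge\bigwedge_{i=1}^4d\log\bq_i
=\frac{9\,(9F+12h_3+12h_4)}{EF\,h_1h_2h_3h_4}\,d\ell\wedge dh_1\wedge\ldots\wedge dh_4\,.$$
The term with $dF/F$ is obtained by the symmetry~\eqref{swap_e}. Thus,
$$\Jac|_{q=\bq}=\big(81(E\!+\!F)+108(h_1\!+\!h_2\!+\!h_3\!+\!h_4)\big)h_1^2h_2^2h_3^2h_4^2\,.$$
The claim follows from the identity $2(h_1\!+\!h_2\!+\!h_3\!+\!h_4)\!=\!2\ell\!-\!E\!-\!F$.
\end{proof}

\subsection{Proof of Proposition~\ref{formula_prp}}

\noindent
At $q\!=\!\bq$, the polynomial of Lemma~\ref{pt_lmm} becomes
$$h_1^2h_2^2h_3^2h_4^2\,\big(\ell-aF-bE+ab(E\!+\!F)\big),\qquad\hbox{where}\quad
a=\frac{2h_1h_2}{E^2},\quad b=\frac{2h_3h_4}{F^2}\,.$$
We insert this and Lemma~\ref{eu_lmm} into~\eqref{BP_e} and apply Lemma~\ref{tr_lmm}.
The resulting power of~$h_i$ is $2(n\!+\!g)\!-\!3d_i\!-\!3=-u_i\!-\!1$.
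By homogeneity, we can set $\ell\!=\!1$.
We also write $x_i\!=\!2h_i$, $s\!=\!E$, and $t\!=\!F$, so that
\begin{equation}\label{lin_e}
x_1+x_2+s=1,\qquad x_3+x_4+t=1,\qquad a=\frac{x_1x_2}{2s^2},\qquad b=\frac{x_3x_4}{2t^2}\,.
\end{equation}
With $x\!=\!x_1$ and $y\!=\!x_4$, this agrees with~\eqref{p_e}.
Along with the first identity in~\eqref{u_e}, we obtain
\begin{equation}\label{raw_e}
\vTev^X_{g,A}=2^{N-e-f}\,27^g\,\big[x_1^{u_1}x_2^{u_2}x_3^{u_3}x_4^{u_4}\big]\,
\frac{p^n\,(4+s+t)^g}{s^{e+1}\,t^{f+1}}\,,
\end{equation}
where $s$ and~$t$ are eliminated by~\eqref{lin_e} and the fraction is expanded as a power series in $x_1,\ldots,x_4$.\\

\noindent
It remains to exchange the roles of $x_2$ and~$s$ and of $x_3$ and~$t$.
If $\alpha,\beta,\gamma\!\in\!\Z$ satisfy $\beta\!\ge\!0$ and $\alpha\!+\!\beta\!+\!\gamma\!\ge\!0$, then
\begin{equation}\label{exch_e}
\big[x_1^\alpha x_2^\beta\big](1\!-\!x_1\!-\!x_2)^{-\gamma-1}
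=\big[x_1^\alpha s^\gamma\big](1\!-\!x_1\!-\!s)^{-\beta-1}\,.
\end{equation}
If $\alpha,\gamma\!\ge\!0$, both sides equal $(\alpha\!+\!\beta\!+\!\gamma)!/(\alpha!\,\beta!\,\gamma!)$.
If $\alpha\!<\!0$, both sides vanish.
They also vanish if $\gamma\!<\!0$, because the function on the left is then a polynomial
of degree $-\gamma\!-\!1\!<\!\alpha\!+\!\beta$.\\

\noindent
By the definition of~$p$, the numerator $p^n(4\!+\!s\!+\!t)^g$ is a linear combination of
products $a^ib^js^mt^{m'}$ with nonnegative exponents such that $m\!\le\!j\!+\!g$ and $m'\!\le\!i\!+\!g$.
If $i\!>\!u_1$ or $j\!>\!u_4$, such a product contributes to neither \eqref{raw_e} nor~\eqref{formula_e}.
Otherwise, its contribution to each of them factors into two coefficients.
These are matched by~\eqref{exch_e} in the variables $(x_1,x_2,s)$ and $(x_4,x_3,t)$, with
$$(\alpha,\beta,\gamma)=\big(u_1\!-\!i,\,u_2\!-\!i,\,e\!+\!2i\!-\!m\big)\quad\hbox{and}\quad
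(\alpha,\beta,\gamma)=\big(u_4\!-\!j,\,u_3\!-\!j,\,f\!+\!2j\!-\!m'\big),$$
respectively.
The first triple satisfies $\beta\!\ge\!u_2\!-\!u_1$ and $\alpha\!+\!\beta\!+\!\gamma\!\ge\!u_2\!-\!u_4\!-\!g$.
The second satisfies $\beta\!\ge\!u_3\!-\!u_4$ and $\alpha\!+\!\beta\!+\!\gamma\!\ge\!u_3\!-\!u_1\!-\!g$.
All four bounds are nonnegative by the assumptions of the proposition.
The right-hand sides of \eqref{raw_e} and~\eqref{formula_e} are thus equal, which completes the proof.

\end{document}
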